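# Global phase-space analysis of non-minimal symmetric-teleparallel dark energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the future of all initially expanding solutions for a scalar field coupled to the non-metricity scalar through $F(\phi)Q$, in flat FLRW and Bianchi I spacetimes with the coincident connection. Rescaling the lapse turns the model into coupled quintessence and shows that $FH$ never increases. For general $F$ and potential $V$, we prove that every solution recollapses, converges to a critical point of $FV$, or escapes to an end of field space. We obtain necessary and sufficient conditions for local and for global de Sitter attraction. For $F=1+\xi\phi^2$, we classify the end states of the power-law, inverse power-law and exponential potentials, for both signs of $\xi$ and arbitrary initial data with matter. The stable de Sitter points of the constant and inverse potentials attract every solution, whereas that of the exponential potential never does. For $V\propto e^{-\lambda\phi}$ and $0<\xi<\lambda^2$, every dust solution ends up decelerating, with $a\propto(t/\ln t)^{2/3}$.

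## I. Introduction

Whether cosmic acceleration is permanent is a basic question for any model of dark energy. The answer depends on how dark energy couples to gravity. General relativity (GR) can be written in terms of curvature, torsion or non-metricity [1], but these formulations give different theories once a scalar field is non-minimally coupled. For the coincident connection on a flat Friedmann-Lemaître-Robertson-Walker (FLRW) background, the non-metricity version [2] has the same equations as teleparallel dark energy [3].

Carloni and Luongo [4] studied the coupling $(1+\xi\phi^2)Q$ by linearizing around finite critical points. They found stable de Sitter points for the constant and inverse potentials when $\xi>0$, and for $V\propto e^{-\phi}$ when $\xi>1$. They found none for positive powers. Further potentials were considered in Ref. [5].

On the torsion side, critical points and phase portraits were obtained in Refs. [6–8]. Järv and Toporensky [9] gave the linear stability condition for general $F$ and $V$, leaving degenerate points open. Skugoreva and Toporensky [10] expressed it through the effective potential $FV$ and found locally stable power-law regimes at large field. Skugoreva [11] treated couplings $\xi\phi^k$ with $k>2$, and left open the potential $\phi^{-k}$ in the presence of matter. The singularity at $F=0$ was studied approximately and numerically in Ref. [12]. More recent work deals with other connections, boundary couplings and anisotropy [13–15].

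Local stability does not tell us which solutions reach an attractor, or what happens to the others. Here we address both questions analytically, with three main results.

- For general $F$ and $V$, the field of an ever-expanding solution always has a limit. This yields sharp stability criteria, including degenerate points, and explicit regions of attraction (Theorems 1 and 4).
- Solutions that leave the finite phase space obey asymptotic laws that we prove without any smallness assumption (Theorems 2 and 3). We also settle the case left open in Ref. [11] (Proposition 1).
- For the potentials of Ref. [4], the list of locally stable points is replaced by a classification of the end states of all solutions with matter (Table I).

Using a monotone expansion rate is a standard method in GR [16–18]. It does not apply directly here because $H$ need not be monotone, and our first step is to find a substitute.

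Sect. II derives the equations. Sect. III determines the possible limits and states the classification. Sect. IV gives the stability criteria and proves the classification for each potential, and Sect. V concludes. We use signature $(-+++)$ and $8\pi G=c=1$. The symbol $\sim$ means that a ratio tends to one.

## II. Theoretical set up

We take the action

$$
\mathcal S=\int d^4x\sqrt{-g}\left[-\tfrac12F(\phi)Q-\tfrac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)+\mathcal L_m\right]. \tag{1}
$$

Throughout, $F$ and $V$ are $C^2$ on an open interval $I$, with $F>0$, and $V$ does not vanish identically on any subinterval. Matter is a comoving fluid with density $\rho\ge0$ and pressure $(\gamma-1)\rho$, where $0<\gamma<2$ is constant. The model of Ref. [4] has $F=1+\xi\phi^2$ and $\gamma=1$.

### A. Homogeneous non-minimal $Q$ cosmology

Consider $ds^2=-n^2dt^2+a^2\sum_ie^{2\zeta_i}dx_i^2$ with $\sum_i\zeta_i=0$, and let the connection vanish in these coordinates. Put $H=\dot a/a$ and $\sigma^2=\frac12\sum_i\dot\zeta_i^2$, so that flat FLRW is the case $\sigma=0$. Then $Q=(6H^2-2\sigma^2)/n^2$.

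This is the general metric invariant under spatial translations and coordinate reflections, so it may be inserted into the action. The connection equation follows from the other field equations [13]. The reduced Lagrangian is

$$
L=a^3\left[-\frac Fn\,(3H^2-\sigma^2)+\frac{\dot\phi^2}{2n}-n(V+\rho)\right],\qquad \rho=\rho_0a^{-3\gamma}. \tag{2}
$$

Varying $n$, $\phi$ and $\zeta_i$, and then setting $n=1$, gives

$$
3FH^2=\tfrac12\dot\phi^2+V+\rho+F\sigma^2,\qquad
\ddot\phi+3H\dot\phi+V_{,\phi}+(3H^2-\sigma^2)F_{,\phi}=0,
$$

together with $a^3F\dot\zeta_i=\text{const}$. We define

$$
W=FH,\qquad U=FV,\qquad \Pi=\sqrt F\,\dot\phi,\qquad \Sigma=F^2\sigma^2, \tag{3}
$$

where $U$ is the effective potential of Ref. [10]. Including the equation obtained by varying $a$, the system becomes

$$
3W^2=\tfrac12\Pi^2+U+F\rho+\Sigma, \tag{4a}
$$
$$
\dot W=-\tfrac12\dot\phi^2-\tfrac\gamma2\rho-\Sigma/F, \tag{4b}
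$$
$$
\dot\Pi+3H\Pi=-(U_{,\phi}+\rho F_{,\phi})/\sqrt F, \tag{4c}
$$
$$
\dot\rho=-3\gamma H\rho,\qquad \dot\Sigma=-6H\Sigma. \tag{4d}
$$

This form has a simple origin. With the lapse $n/F$ and the field $\chi$ defined by $d\chi=d\phi/\sqrt F$, Eq. (2) is exactly the GR Lagrangian of a canonical field with potential $U$ and matter density $F\rho$. The homogeneous model is therefore coupled quintessence [19] in the time $d\tau=dt/F$, with Hubble rate $W$.

By a *solution* we mean a maximal solution of Eqs. (4) on $[t_0,t_+)$ with $\phi\in I$ and $W_0\equiv W(t_0)>0$. As long as $H>0$, Eqs. (4a) and (4b) imply

$$
U(\phi)+F\rho\le3W^2\le3W_0^2, \tag{5}
$$
$$
\int\left(\dot\phi^2+\gamma\rho+2\Sigma/F\right)dt\le2W_0. \tag{6}
$$

Since $\gamma<2$, they also give

$$
\dot W\le-\tfrac\gamma2\left(3FH^2-V\right)\le\tfrac\gamma2V. \tag{7}
$$

If $H$ stays positive, $W$ has a limit $W_\infty\ge0$ as $t\to t_+$.

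## III. The phase-space analysis

Where $H>0$ and $V>0$, let a prime denote $d/dN$ with $N=\ln a$, and set

$$
X=\chi'=\frac\Pi W,\qquad \theta=\frac V{V+\rho},\qquad D=\frac{V+\rho}{3FH^2},\qquad \varepsilon=\frac{\Sigma}{F(V+\rho)}. \tag{8}
$$

The constraint reads $X^2/6+(1+\varepsilon)D=1$, so $|X|<\sqrt6$ and $0<D\le1$. We also need

$$
\kappa=-\frac{V_{,\chi}}V,\qquad \beta=\frac{F_{,\chi}}F=\frac{F_{,\phi}}{\sqrt F},\qquad \Gamma=\Gamma_0+\frac\gamma2\theta,\qquad \Gamma_0=1-\frac\gamma2. \tag{9}
$$

Note that $0<\Gamma_0\le\Gamma\le1$. Eqs. (4) now give

$$
(\ln W)'=-3(1-\Gamma D), \tag{10a}
$$
$$
X'=3D\,(\kappa\theta-\beta-\Gamma X), \tag{10b}
$$
$$
\theta'=\theta(1-\theta)(3\gamma-\kappa X). \tag{10c}
$$

The parameter $s=-\dot H/H^2$ equals $3(1-\Gamma D)+\beta X$, and the expansion accelerates when $s<1$. Eq. (10b) can be rewritten as

$$
(1+\varepsilon)\,m'=\kappa\theta-\beta-\Gamma X,\qquad m=\int_0^X\frac{2\,dr}{6-r^2}. \tag{11}
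$$

This is an equation of the kind used by Damour and Nordtvedt in scalar-tensor cosmology [20]. Finally, whenever $V\ge0$ and $\rho>0$,

$$
\frac{\sigma^2}{3H^2}\le\varepsilon\le\frac{\Sigma}{F\rho}\propto\frac{a^{3\gamma-6}}F. \tag{12}
$$

Such a solution therefore isotropizes if $a\to\infty$ and $F$ stays away from zero.

### A. The possible limits

**Theorem 1.** *Every solution does exactly one of the following.*

1. *It recollapses: $H$ changes sign at a finite time and stays negative.*
2. *It converges: $H>0$, $t_+=\infty$, $\phi\to\phi_*\in I$ and $\dot\phi,\rho,\sigma\to0$. Moreover, $U_{,\phi}(\phi_*)=0$ and $3H^2\to V(\phi_*)/F(\phi_*)\ge0$.*
3. *It escapes: $H>0$ and $\phi$ tends to an endpoint of $I$.*

*In addition, $H$ cannot vanish at a field value near which $V\ge0$.*

In the second case we call the limit de Sitter if $V(\phi_*)>0$, and Minkowski if $V(\phi_*)=0$.

*Proof.* Suppose $W(t_1)=0$. If $W$ stayed zero on an interval, Eq. (4b) would make the solution an equilibrium there. By uniqueness this contradicts $W_0>0$, so $W<0$ after $t_1$. If $V\ge0$ near $\phi(t_1)$, Eq. (4a) gives $\Pi=\rho=\Sigma=V=0$ at $t_1$, and hence $V_{,\phi}=0$. This is again an equilibrium, which proves the last assertion.

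Now let $H>0$ throughout. While $\phi$ lies in a fixed compact subset of $I$, Eqs. (4) and (5) bound $H$, $\rho$, $\Sigma$, $\dot\phi$ and $\ddot\phi$.

Suppose that $\phi$ has no limit, finite or infinite. Then there are a compact interval $J\subset I$ of length $\ell>0$ and successive disjoint time intervals $T_j=[t_j,\bar t_j]$, with $t_j\to t_+$, such that $\phi(T_j)=J$. By Eq. (6), $\int_{T_j}\dot\phi^2dt\to0$. Since $\ell^2\le|T_j|\int_{T_j}\dot\phi^2dt$, it follows that $|T_j|\to\infty$.

The functions $\rho$ and $\Sigma$ are monotone, so Eq. (6) forces both to zero. The bound on $\ddot\phi$ gives $\sup_{T_j}|\dot\phi|\to0$. Taking the limit in Eq. (4a), we find $U\equiv3W_\infty^2$ on $J$.

Because $V$ is not identically zero on $J$, we have $W_\infty>0$. Thus $H\ge H_1>0$ on all the $T_j$. On these intervals $U_{,\phi}=0$, and Eq. (4c) gives $d|\Pi|/dt\le-3H_1|\Pi|+C\rho$ almost everywhere, for a constant $C$. Therefore

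$$
3H_1\int_{T_j}|\Pi|\,dt\le|\Pi(t_j)|+C\int_{T_j}\rho\,dt\longrightarrow0 .
$$

This contradicts $\int_{T_j}|\dot\phi|\,dt\ge\ell$, so $\phi$ has a limit.

If the limit $\phi_*$ belongs to $I$, the solution stays in a compact set and $t_+=\infty$. The same estimates give $\dot\phi,\rho,\Sigma\to0$. Eq. (4a) then fixes the limit of $H$. By Eq. (4c), $\dot\Pi\to-U_{,\phi}(\phi_*)/\sqrt{F(\phi_*)}$, which must vanish because $\Pi\to0$. ∎

### B. Escape to a zero of the coupling

**Theorem 2.** *Let a solution escape to a finite endpoint $\phi_s$. Suppose that $F$ and $V$ extend to $C^1$ functions there, with $F(\phi_s)=0$, $F_{,\phi}(\phi_s)\ne0$ and $V(\phi_s)\neq0$. Then $t_+<\infty$. If $V(\phi_s)>0$, then $a$ has a finite limit, $s\to-\infty$, and $H\sim C\,(t_+-t)^{-2/3}$ for some $C>0$.*

*Proof.* If $V(\phi_s)<0$, Eq. (7) and $W>0$ give $t_+<\infty$.

Let $V(\phi_s)>0$. Reflecting $\phi$ if necessary, take $\phi_s$ to be the right endpoint. Then $\kappa\to0$ and $\beta\to-\infty$, so $X$ is eventually increasing by Eq. (10b). The zero of $F$ is simple, so $\chi$ tends to a finite limit from below. Hence $X$ is positive at arbitrarily late times and has a limit $X_s>0$.

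Since $\chi'=X$, the range of $N$ is bounded. Eq. (10a) gives $(\ln W)'\ge-3$, so $W_\infty>0$. Consequently

$$
\frac{d}{dt}F^{3/2}=\tfrac32F_{,\phi}WX\longrightarrow\tfrac32F_{,\phi}(\phi_s)W_\infty X_s<0 .
$$

Thus $t_+<\infty$, and $F$ is asymptotic to a positive multiple of $(t_+-t)^{2/3}$. The claims follow from $H=W/F$ and $\beta X\to-\infty$. ∎

We call the outcome with $V(\phi_s)>0$ *singular*. It is the type III singularity [21] described in Ref. [12].

### C. Escape to infinity

At large field, $\kappa$ and $\beta$ vary and $\kappa$ may diverge. Our Lyapunov functions will then decrease only up to small errors, which need not be integrable. The following lemma deals with these errors.

**Lemma 1.** *Let $\psi$ and $G$ be $C^1$ on $[N_0,\infty)$, with $G$ bounded below. Let $M,h,\delta,\eta$ be positive, with $\eta\le\Gamma_0h^3/(18M)$. Assume that*

$$
|\psi|\le M,\qquad \psi'\ge-M,\qquad G'\le-\Gamma_0\psi^2+\eta,
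$$

*and that $G\le\delta$ wherever both $|\psi|\le h$ and $|\psi'|\le2h$. Then $\limsup G\le\delta+6\eta$.*

*Proof.* Divide the half-line into intervals of length 3.

Suppose $|\psi|>h$ somewhere in the middle third of an interval. Use $\psi'\ge-M$ forwards from that point if $\psi>0$, and backwards if $\psi<0$, over the length $h/M\le1$. This gives $\int\psi^2\,dN\ge h^3/(3M)$, so $G$ drops by at least $3\eta$ across the interval.

Otherwise, the mean value theorem gives a point of the middle third with $|\psi|\le h$ and $|\psi'|\le2h$. Then $G\le\delta+3\eta$ at the right end of the interval.

The second alternative must occur, because $G$ is bounded below. From then on, $G\le\delta+3\eta$ at all endpoints by induction, and $G\le\delta+6\eta$ between them. ∎

**Theorem 3.** *Let a solution with $\rho>0$ escape with $\chi\to\infty$. Suppose that $V>0$ for large $\chi$ and $\beta\to\beta_\infty\in(0,\infty)$. Then $t_+=\infty$, $a\to\infty$ and $\sigma/H\to0$. Moreover:*

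*(i) If $\kappa\to\kappa_\infty\in[\beta_\infty,\infty)$, then $(X,\theta)\to(X_*,\theta_*)$ and $s\to\frac12(\kappa_\infty+\beta_\infty)X_*$, where*

$$
X_*=\min\left\{\kappa_\infty-\beta_\infty,\ \frac{3\gamma}{\kappa_\infty}\right\},\qquad
\theta_*=\frac{\beta_\infty+\Gamma_0X_*}{\kappa_\infty-\gamma X_*/2}. \tag{13}
$$

*(ii) If $\kappa\to\infty$ and $V$ is eventually convex in $\chi$, then $X\to0$, $\theta\to0$ and $s\to3\gamma/2$. Also $\chi-\chi_w\to0$, where $\chi_w(N)$ is the large root of $V(\chi_w)=\rho(N)$.*

*Proof.* Since $|\chi'|<\sqrt6$, we have $N\to\infty$. Since $F\to\infty$, the rate $H=W/F$ is bounded and $t_+=\infty$. Eq. (12) gives $\varepsilon\to0$ and $\sigma/H\to0$.

*Part (i).* Put $\psi=X-X_*$ and $c=1-\gamma X_*/(2\kappa_\infty)$. Eq. (13) implies $c>0$, $X_*^2<3\gamma<6$ and $0<\theta_*\le1$. It also implies that either $\kappa_\infty X_*=3\gamma$, or $\theta_*=1$ and $\kappa_\infty X_*\le3\gamma$. Eq. (11) becomes

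$$
m'=-\Gamma\psi+c\kappa_\infty(\theta-\theta_*)+o(1). \tag{14}
$$

Consider the non-negative function of Volterra type

$$
G=\int_{X_*}^X\frac{2(r-X_*)}{6-r^2}\,dr+c\int_{\theta_*}^\theta\frac{r-\theta_*}{r(1-r)}\,dr ,
$$

whose second integral is $-\ln\theta$ if $\theta_*=1$. By Eqs. (10c) and (14), the mixed terms in its derivative cancel:

$$
G'=-\Gamma\psi^2+c(\theta-\theta_*)(3\gamma-\kappa_\infty X_*)+o(1)\le-\Gamma_0\psi^2+o(1).
$$

Both $\psi$ and $\psi'$ are bounded. For small $h$, Eq. (14) shows that $|\psi|\le h$ and $|\psi'|\le2h$ imply $|\theta-\theta_*|\le Ch+o(1)$. Given $\delta>0$, we can thus choose $h$ so that $G\le\delta$ at all sufficiently late such points. Lemma 1 applies with arbitrarily small $\eta$. Hence $G\to0$ and $(X,\theta)\to(X_*,\theta_*)$.

It follows that $s$ converges and that $V/(3FH^2)=D\theta$ has a positive limit. Dividing $2\ln H=\ln V-\ln F+O(1)$ by $N$ gives the stated limit of $s$.

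*Part (ii).* The potential eventually decreases to zero. So $\chi_w$ is defined for large $N$, with $\chi_w'>0$ and $\chi_w\to\infty$. Set

$$
z=\chi-\chi_w,\qquad A=-\ln\left(1-\frac{X^2}6\right),\qquad B=-\ln(1-\theta)+\int_{\chi_w}^{\chi}\beta\,d\chi,\qquad E=A+B.
$$

Let $b=2\beta_\infty/3$ and $C_1=\sqrt6+2b$, and fix $K\ge\max\{36,6b\}$. For large $N$ we have $\varepsilon\le1/K$. Also, beyond $\min\{\chi,\chi_w\}$ the potential is convex, $\kappa\ge K$ and $b\le\beta\le2b$.

If $z<0$, then $-\ln(1-\theta)\ge\ln(V/\rho)\ge K|z|$. Therefore, for either sign of $z$,

$$
B\ge-\tfrac12\ln(1-\theta)+b|z|\ge\tfrac12\theta+b|z|. \tag{15}
$$

It thus suffices to prove that $E\to0$.

Eq. (11) gives $|m'|\le\kappa\theta+C_1$ and $m'\ge\frac12\kappa\theta-C_1$. Using $A'=Xm'$ and Eq. (10c), we obtain

$$
E'=-\Gamma X^2+3\gamma\theta-\varepsilon Xm'-\beta(\chi_w)\chi_w'\le-\Gamma_0X^2+\frac9K(\kappa\theta+C_1).
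$$

We remove the possibly large term $\kappa\theta$ by setting $G=E-18m/K$. Since $|m|\le A+1$,

$$
G'\le-\Gamma_0X^2+\frac{27C_1}K,\qquad G\ge\frac E2-\frac{18}K .
$$

Eq. (10b) also gives $X'\ge-3C_1$.

Now fix $0<h\le\min\{1,b/6\}$, and consider a late point where $|X|\le h$ and $|X'|\le2h$. There $|m'|\le h$, so Eq. (11) gives $|\kappa\theta-\beta|\le3h$. Hence $b/2\le\kappa\theta\le3b$. In particular $\theta\le3b/K\le1/2$, which means $z\ge0$. If $z>0$, convexity gives

$$
\frac b2\le\kappa\theta\le\frac{|V_{,\chi}(\chi)|}{V(\chi_w)}\le\frac2z\,\frac{V(\chi_w+z/2)}{V(\chi_w)}\le\frac2z\,e^{-Kz/2}\le\frac4{Kz^2}.
$$

Thus $z\le\sqrt{8/(bK)}$. Since $A\le h^2$ and $B\le2\theta+2bz$ at such a point, we get $G\le h^2+C_2K^{-1/2}$ there, with $C_2$ depending only on $b$.

For large $K$, Lemma 1 applies with $\psi=X$, $M=3C_1$ and $\eta=27C_1/K$. It gives $\limsup E\le2h^2+O(K^{-1/2})$. The function $E$ depends on neither $K$ nor $h$, so $E\to0$. Finally $D\to1$, and $s\to3(1-\Gamma_0)=3\gamma/2$. ∎

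### D. Dark energy potentials

We now take $F=1+\xi\phi^2$ with $\xi\ne0$, and $V_0>0$. For $\xi>0$ we have $I=\mathbb R$ and

$$
\sqrt\xi\,\phi=\sinh(\sqrt\xi\,\chi),\qquad \beta=2\sqrt\xi\,\tanh(\sqrt\xi\,\chi). \tag{16}
$$

For $\xi<0$ we have $I=(-\phi_s,\phi_s)$, where $\phi_s=|\xi|^{-1/2}$. For inverse powers, $I$ is restricted to $\phi>0$.

#### 1. Power law potential

We consider $V=V_0\phi^\alpha$ with integer $\alpha\ge0$, and $V=V_0|\phi|^\alpha$ with real $\alpha\ge2$. For $\phi\neq0$,

$$
U_{,\phi}=\left[\alpha+(\alpha+2)\xi\phi^2\right]V/\phi .
$$

If $\alpha=0$, the only critical point is $\phi=0$, with $U_{,\phi\phi}/V=2\xi$. If $\alpha\ge2$, the origin is a Minkowski point. For $\alpha>0$, non-zero critical points exist only when $\xi<0$. They are $\pm\phi_m$, where $\phi_m^2=\alpha/[(\alpha+2)|\xi|]$, and they have $U_{,\phi\phi}/V=2(\alpha+2)\xi<0$.

#### 2. Inverse power law potential

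For $V=V_0\phi^{-\alpha}$ with $\alpha>0$, we have $U\to\infty$ as $\phi\to0$. If $\xi>0$ and $\alpha<2$, then $U$ also diverges at infinity. Its only critical point is then $\phi_*=\sqrt{\alpha/[(2-\alpha)\xi]}$. In all other cases $U_{,\phi}<0$ throughout $I$.

#### 3. Exponential potential

For $V=V_0e^{-\lambda\phi}$ with $\lambda>0$, we have $U_{,\phi}=[2\xi\phi-\lambda(1+\xi\phi^2)]V$. The roots are

$$
\phi_\pm=\frac{1\pm\sqrt{1-\lambda^2/\xi}}{\lambda}. \tag{17}
$$

For $\xi>\lambda^2$, $\phi_-$ is a non-degenerate minimum and $\phi_+$ a non-degenerate maximum. At $\lambda=1$ they are points II and III of Ref. [4]. They merge into an inflection point at $\xi=\lambda^2$ and are absent for $0<\xi<\lambda^2$. For $\xi<0$, only $\phi_-$ lies in $I$, and it is a non-degenerate maximum.

Table I states the resulting classification, which is proved in Sect. IV.

| $V/V_0$ | $\xi>0$, all solutions | $\xi<0$ |
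|---|---|---|
| $1$ | de Sitter at $\phi=0$ | almost all: singular |
| $\phi$ | recollapse | almost all: recollapse, or $F\to0$ in finite time |
| $\lvert\phi\rvert^\alpha$, $\alpha\ge2$ | Minkowski | almost all: Minkowski or singular |
| $\phi^\alpha$, $\alpha=3,5,\dots$ | recollapse or Minkowski | almost all: recollapse, Minkowski, or $F\to0$ in finite time |
| $\phi^{-\alpha}$, $0<\alpha<2$ | de Sitter at $\phi_*$ | all: singular |
| $\phi^{-2}$ | $\ln a\sim[V_0/(12\xi)]^{1/4}\sqrt t$ | all: singular |
| $\phi^{-\alpha}$, $\alpha>2$ | power law, Eq. (19) | all: singular |
| $e^{-\lambda\phi}$ | Eq. (22) if $\xi<\lambda^2$; de Sitter or Eq. (22) if $\xi\ge\lambda^2$ | almost all: singular |

**Table I.** End states of initially expanding solutions with $\rho>0$ and $F=1+\xi\phi^2$, in flat FLRW and in Bianchi I. "Almost all" excludes a set of initial data of measure zero, whose solutions converge to a de Sitter saddle.

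## IV. The stability analysis

We use $(\phi,\Pi,\rho,\Sigma)$ as coordinates, with $\rho,\Sigma\ge0$ and $W>0$ fixed by Eq. (4a). Linearizing in $N$ at a de Sitter point gives the eigenvalue equation

$$
(\mu+3\gamma)(\mu+6)\left(\mu^2+3\mu+3U_{,\phi\phi}/V\right)=0. \tag{18}
$$

Apart from the shear factor $\mu+6$, this is the known linear result [4, 9, 10].

At a non-degenerate maximum of $U$, the point is hyperbolic with one positive eigenvalue. By the stable manifold theorem [22], every solution converging to it eventually lies in a local $C^1$ submanifold of codimension one. The corresponding initial data therefore have measure zero. The same holds within the FLRW subspace $\Sigma=0$.

The next theorem does not rely on linearization.

**Theorem 4.**

*(a) Let $V\ge0$ on $[\phi_1,\phi_2]\subset I$. Every solution with $\phi(t_0)\in[\phi_1,\phi_2]$ and $3W_0^2<\min\{U(\phi_1),U(\phi_2)\}$ converges to a critical point of $U$ in $(\phi_1,\phi_2)$. In particular, all solutions converge if $V\ge0$ and $U\to\infty$ at both ends of $I$.*

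*(b) An isolated de Sitter point, degenerate or not, is asymptotically stable if it is a local minimum of $U$. Otherwise it is unstable.*

*(c) Let $I=\mathbb R$ and $V>0$, and let $\beta$ be bounded, as it is for $F=1+\xi\phi^2$ with $\xi>0$. A de Sitter point attracts every solution if and only if it is the only critical point of $U$ and is a minimum.*

*Proof.* (a) By Eq. (5), the field cannot reach $\phi_1$ or $\phi_2$ while $H>0$. By Theorem 1, $H$ cannot vanish between them. Convergence is the only remaining alternative.

(b) At an isolated minimum $\phi_*$, Eqs. (4a) and (4b) show that $3W^2-U(\phi_*)$ is locally positive definite and non-increasing. This gives stability, and (a) gives attraction.

If $\phi_*$ is not a minimum, there are arbitrarily close data with $3W_0^2<U(\phi_*)$. These cannot converge to $\phi_*$. By Theorem 1, they leave a fixed compact neighborhood of $\phi_*$ on which $V>0$ and $U$ has no other critical point.

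(c) A second critical point would give a second stationary solution. A point that is not a minimum fails to attract the data just described. This proves necessity.

For sufficiency we must exclude escape, and by reflection we may suppose that $\phi\to+\infty$. Since $U\ge U(\phi_*)>0$, we have $W_\infty>0$. Eventually $U_{,\phi}>0$. By Eq. (4c), $\Pi_+=\max\{\Pi,0\}$ then satisfies

$$
\dot\Pi_+\le-3H\Pi_++\rho\sup|\beta|
$$

almost everywhere. Eq. (6) gives $\int H\Pi_+\,dt<\infty$. As $\dot\chi=H\Pi/W\le H\Pi_+/W_\infty$, the field $\chi$ is bounded above. However, $(\sqrt F)_{,\phi}=\beta/2$ is bounded, so $\chi=\int d\phi/\sqrt F$ diverges as $\phi\to\infty$. This is a contradiction. ∎

We now prove the entries of Table I, assuming $\rho>0$.

### A. Constant potential

For $\xi>0$, $U$ diverges at both ends of $I$. By Theorem 4(a), *every solution converges to the de Sitter point $\phi=0$*.

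For $\xi<0$, this point is a saddle and recollapse is impossible. By Theorems 1 and 2, every solution outside its stable manifold is singular.

### B. Linear and higher power potentials

Let $V=V_0|\phi|^\alpha$ with $\alpha\ge2$. For $\xi>0$, Theorem 4(a) shows that every solution tends to the Minkowski point. For $\xi<0$, Theorems 1 and 2 leave this point, the saddles $\pm\phi_m$ and the singularity. Data with $3W_0^2<U(\phi_m)$ tend to the Minkowski point if $|\phi(t_0)|<\phi_m$, and are singular if $|\phi(t_0)|>\phi_m$.

Now let $V=V_0\phi^\alpha$ with odd $\alpha$, and take $\xi>0$. Eq. (5) excludes escape to $+\infty$. In an escape to $-\infty$, eventually $U\le-1$, and Eq. (7) gives $dW/d\tau\le-\gamma/2$. Since $W>0$, the range of $\tau$ is bounded. By Eq. (6),

$$
\int|\dot\chi|\,dt\le\left(\int\dot\phi^2dt\right)^{1/2}\left(\int d\tau\right)^{1/2}<\infty,
$$

which contradicts $\chi\to-\infty$. Hence each solution recollapses or converges. For $\alpha\ge3$ the only possible limit is the origin. For $\alpha=1$ there is no critical point, so *every solution recollapses*.

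For odd $\alpha$ and $\xi<0$, the point $-\phi_m$ has $V<0$ and cannot be a limit. The possible limits are the saddle $\phi_m$ and, if $\alpha\ge3$, the origin. Every other solution recollapses or, by Theorem 2, reaches $F=0$ in finite time.

### C. Inverse power law potentials

Recollapse is impossible, and Eq. (5) excludes $\phi\to0$. For $\xi<0$ there is no critical point, so every solution is singular. For $\xi>0$ and $0<\alpha<2$, Theorem 4(a) shows that *the de Sitter point attracts every solution*.

For $\xi>0$ and $\alpha>2$, every solution escapes to infinity. Eq. (16) gives $\beta_\infty=2\sqrt\xi$ and $\kappa_\infty=\alpha\sqrt\xi$. Since $d(1/H)/dt=s$, Theorem 3(i) yields

$$
tH\to\frac1{s_\infty},\qquad s_\infty=\frac{\alpha+2}2\,\min\left\{(\alpha-2)\xi,\ \frac{3\gamma}\alpha\right\}. \tag{19}
$$

These two exponents and their local stability were found in Ref. [10]. Here they are shown to govern every solution, including on the non-hyperbolic boundary $\alpha(\alpha-2)\xi=3\gamma$.

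The remaining value $\alpha=2$ is the case $k=2$ of the next result. The cases $k>2$ are those left open in Ref. [11].

**Proposition 1.** *Let $F=1+\xi\phi^k$ and $V=V_0\phi^{-k}$ on $\phi>0$, with $\xi,V_0>0$ and $k\ge2$. Every solution with $\rho>0$ exists for all future times, has $s\to0$, and satisfies*

$$
\phi^2\sim2k\ln a\sim\left[k(k+2)\sqrt{\frac{V_0}{3\xi}}\;t\right]^{2/(k+2)}. \tag{20}
$$

*Proof.* Here $U=V_0(\xi+\phi^{-k})$. Theorem 1 and Eq. (5) give $\phi\to\infty$ and $W_\infty>0$. By Eq. (6), $\phi$ cannot diverge in finite time, so $t_+=\infty$. The same bound forces $\rho\to0$, hence $N\to\infty$.

Define $\nu=W\phi'/(W_\infty\phi)=\sqrt F\,\Pi/(W_\infty\phi)$. Eq. (4c) gives

$$
\nu'=-3\nu+P\nu^2+\frac f{\phi^2}, \tag{21}
$$

where

$$
P=\frac{W_\infty}W\left(\frac{\phi F_{,\phi}}{2F}-1\right),\qquad f=\frac{kF}{WW_\infty}\left(V_0\phi^{-k}-\xi\phi^k\rho\right).
$$

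We have $P\le k/2-1$ and $P\to k/2-1$, and $f$ is bounded above.

By Eq. (5), $F\rho$ is bounded, so $k\ln\phi\le3\gamma N+\text{const}$. Since $3\gamma<6$, it follows that $\nu<6/k$ at arbitrarily late times. In the strip $0\le\nu\le6/k$, Eq. (21) gives $\nu'\le-(6/k)\nu+o(1)$. Hence $\nu$ eventually stays below $6/k$, and $\limsup\nu\le0$.

It follows that $\ln\phi=o(N)$. Thus $\phi^{2k}\rho\to0$ and $f\to k\xi V_0/W_\infty^2$.

For $k>2$, $P$ is eventually positive. For $k=2$, $P\to0$ and $\nu$ is bounded because $|X|<\sqrt6$. In both cases $\nu'\ge-3\nu+o(1)$, so $\nu\to0$.

Therefore $\Pi\to0$, and Eq. (4a) gives $3W_\infty^2=\xi V_0$. So $f\to3k$, and Eq. (21) implies

$$
(\phi^2\nu)'=-(3+o(1))\,\phi^2\nu+3k+o(1).
$$

Hence $\phi\phi'\to k$ and $\phi^2\sim2kN$. Integrating $dt/dN=F/W\sim\xi(2kN)^{k/2}/W_\infty$ gives Eq. (20). Finally $\theta\to1$, $D\to1$ and $\beta X=(\ln F)'\to0$, so $s\to0$. ∎

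For dust, quadratic coupling with $\xi>0$ and any $\alpha>0$, we conclude that *$\lim s<1$ if and only if $\xi(\alpha^2-4)<2$, independently of the initial data*.

### D. Exponential potential

Recollapse is again impossible. For $\xi<0$ the only critical point is a saddle, so almost every solution is singular.

Let $\xi>0$. Eq. (5) excludes $\phi\to-\infty$, so a solution converges to $\phi_\pm$ or escapes to $+\infty$. In the latter case $\kappa=\lambda\sqrt F\to\infty$, and $V_{,\chi\chi}=\kappa(\kappa-\beta/2)V$ is eventually positive. Theorem 3(ii) therefore applies.

By Eq. (16), $\chi-\chi_w\to0$ implies $\phi\sim\lambda^{-1}\ln(V_0/\rho)\sim3\gamma N/\lambda$. Also $3FH^2\sim\rho$, because $D\to1$ and $\theta\to0$. Thus

$$
\frac{dt}{dN}\sim\frac{3\gamma}\lambda\sqrt{\frac{3\xi}{\rho_0}}\,Ne^{3\gamma N/2},\qquad
t\sim\frac2\lambda\sqrt{\frac{3\xi}{\rho_0}}\,Ne^{3\gamma N/2}.
$$

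Inverting, we find that every escaping solution obeys

$$
a^{3\gamma/2}\sim\frac{\gamma\lambda}4\sqrt{\frac{3\rho_0}\xi}\;\frac t{\ln t},\qquad \phi\sim\frac2\lambda\ln t,\qquad s\to\frac{3\gamma}2. \tag{22}
$$

This is a matter-dominated era in which the effective gravitational coupling $1/F$ decays as $(\ln t)^{-2}$. It lies at infinity in the variables of Ref. [4]. Critical points at infinity were examined in Ref. [7], but we know of no earlier derivation of Eq. (22).

Three ranges of $\xi$ must be distinguished.

- For $0<\xi<\lambda^2$ there is no critical point, so *every solution obeys Eq. (22)*.
- For $\xi=\lambda^2$, the degenerate de Sitter point is unstable by Theorem 4(b). Every solution that does not converge to it obeys Eq. (22).
- For $\xi>\lambda^2$, almost every solution converges to $\phi_-$ or obeys Eq. (22). Data with $3W_0^2<U(\phi_+)$ cannot cross $\phi_+$. They converge to $\phi_-$ if $\phi(t_0)<\phi_+$, and escape if $\phi(t_0)>\phi_+$.

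Both sets of data in the last case are open and non-empty. Hence *the stable de Sitter point of the exponential potential is never a global attractor*.

## V. Outlooks

We have shown that the monotone quantity $FH$ controls homogeneous non-minimal symmetric-teleparallel dark energy. For general coupling and potential, it rules out recurrent motion of the field. It also promotes $FV$ from a test of linear stability to a global energy barrier. The FLRW results hold equally for scalar-torsion gravity, whose background equations are the same.

The attractors found in Ref. [4] turn out to behave very differently. For $\xi>0$, the constant potential and the inverse powers with $\alpha<2$ lead to de Sitter space from all expanding data, however large the initial kinetic energy or shear. The exponential potential does so only from part of the phase space, and only if $\xi\ge\lambda^2$. The positive powers considered here do so at most from a set of measure zero.

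The limit of minimal coupling is singular. For $\xi=0$ and $\lambda^2<2$, exponential quintessence with dust has an accelerating attractor [23]. Eq. (22) shows that an arbitrarily small positive $\xi$ makes every solution with dust decelerate eventually.

Several questions remain. We have not followed recollapsing solutions through their contraction. Where outcomes coexist, we have not located the exact boundary between them. Positive non-integer powers below 2 fail our smoothness assumption at the origin. Finally, the proofs do not cover spatial curvature, non-coincident connections or inhomogeneous perturbations, for which Eq. (4b) acquires further terms.
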